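# A short proof of quasi-isometric rigidity for extended admissible groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Margolis and Nguyen proved that the class of extended admissible groups is quasi-isometrically rigid, and that quasi-isometries preserve the defining splittings. We give a shorter proof of both theorems. The analysis of asymptotic cones is replaced by a counting argument: a free semigroup grows exponentially, whereas an edge space grows quadratically. We also need no Bowditch boundaries, no combination theorem, and no rigidity theorem for $\mathbb Z$-by-hyperbolic groups.

## 1. Introduction

**Definition** ([MN], restated for the Bass–Serre tree). A group $G$ is *extended admissible* if it acts without inversions and with finite quotient on a tree $T$ having at least one edge, so that the following hold.

1. Every edge stabilizer $G_e$ is virtually $\mathbb Z^2$.
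2. Every vertex stabilizer $G_v$ has one of two types.
   - *Type $\mathcal S$.* There is an infinite cyclic $Z_v\lhd G_v$, chosen equivariantly in $v$, such that $G_v/Z_v$ is non-elementary hyperbolic.
   - *Type $\mathcal H$.* The group $G_v$ is hyperbolic relative to a finite family $\mathbb P_v$ of proper virtually $\mathbb Z^2$ subgroups, which includes the incident edge groups up to conjugacy. It does not split relative to $\mathbb P_v$ over a finite group or over a subgroup of a member of $\mathbb P_v$.
3. Distinct edges at a common vertex have non-commensurable stabilizers.
4. If both ends of $e=vw$ have type $\mathcal S$, then $Z_v\cap G_e$ and $Z_w\cap G_e$ generate a finite-index subgroup of $G_e$.

The words "proper" and "over a finite group" spell out two conventions that the proofs in [MN] use tacitly. Section 8 shows that they are needed.

Examples include fundamental groups of non-geometric 3-manifolds and the admissible groups of Croke and Kleiner [CK]. We prove the two main theorems of [MN].

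**Theorem A.** *A finitely generated group quasi-isometric to an extended admissible group has an extended admissible subgroup of index at most two.*

**Theorem B.** *Let $(X,T)$ and $(X',T')$ be the trees of spaces of two extended admissible groups. For every $K$ there is $B$ such that every $K$-quasi-isometry $f:X\to X'$ induces a unique isomorphism $f_*:T\to T'$ with*
$$d_{\rm Haus}\big(f(X_x),X'_{f_*x}\big)\le B$$
*for all vertices and edges $x$ of $T$. This isomorphism preserves vertex types.*

### Previous work

Kapovich and Leeb [KL] proved such theorems for 3-manifolds using asymptotic cones. Frigerio, Lafont and Sisto [FLS] adapted the method to high-dimensional graph manifolds. The proof in [MN] builds on both, and is the only proof of the general theorems that I know. For Croke–Kleiner groups, one of its steps, the undistortion of edge groups, also follows from hierarchical hyperbolicity [HRSS].

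### What is new

The contribution of this paper is the proof. As in [KL], we show that the image of a vertex space cannot go deep into both sides of an edge space. The steps compare as follows.

| Step | In [MN] | Here |
|---|---|---|
| Edge spaces are undistorted | Path surgery and a three-case estimate | One use of the linear relative isoperimetric inequality (Lemma 2) |
| Type $\mathcal S$ spaces are preserved | Topology of the asymptotic cones of $X$, then further limit arguments to return to $X$ | One long thin rectangle, found by counting (Proposition 3) |
| Type $\mathcal H$ spaces are preserved | Combination theorem, thickness, cusped spaces, cut points of Bowditch boundaries | Two direct lemmas (Lemmas 4 and 5) |
| Recognizing type $\mathcal S$ groups | The rigidity theorem of [Mar] | Intersecting two edge stabilizers (Section 7) |

Proposition 3 is the main new step. Its use of growth is in the spirit of [HS] and [BGT]. Lemma 2 uses a relative form of an idea going back to Gersten [Ger]. Lemma 5 is a version of a theorem of Kropholler [Kro] (see also [MSS, KN]), and we prove it in full.

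## 2. Preliminaries

Points of a graph are its vertices, $|\gamma|$ is the length of a path, and $N_r$ denotes the closed $r$-neighbourhood. A $K$-quasi-isometry has all its constants equal to $K$. The letter $C$ denotes a constant that depends only on the trees of spaces and may change from line to line. *Uniform* bounds may also depend on $K$.

### Quoted results

We use four standard facts about relative hyperbolicity. They are applied only to individual vertex groups and their quotients. Let $Q$ be finitely generated and hyperbolic relative to $P_1,\dots,P_m$. A *peripheral coset* is a left coset of some $P_i$.

**(R1)** [DS, §4; Sis, Lemma 2.3 and Theorem 2.14]. The $P_i$ are undistorted. For distinct peripheral cosets $P,P'$, the diameter of $N_r(P)\cap N_r(P')$ is bounded in terms of $r$. In particular, the family is almost malnormal. A closest-point projection $\pi:Q\to P$ is Lipschitz. There is a constant $c$ such that $\operatorname{diam}\pi(P')\le c$, and such that $d(\pi x,\pi y)\le c$ whenever $d(x,y)<d(x,P)$.

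**(R2)** (Osin's definition [Osi].) Let $S$ be a finite generating set and $\mathbb F=F(S)*P_1*\dots*P_m$. There are a finite set $\mathcal R\subset\ker(\mathbb F\to Q)$ and a constant $c$ with the following property. An element of the kernel that is a product of $n$ elements of $S^{\pm1}\cup\bigcup P_i$ is a product of at most $cn$ conjugates of elements of $\mathcal R^{\pm1}$.

**(R3)** [DS, Theorems 1.6 and 1.7]. Suppose the $P_i$ are virtually $\mathbb Z^2$. The image of a $K$-quasi-isometric embedding $\mathbb R^2\to Q$ lies in a uniform neighbourhood of a peripheral coset. A finitely generated group quasi-isometric to $Q$ is hyperbolic relative to finitely many subgroups quasi-isometric to $\mathbb Z^2$.

**(R4)** [Bow, Theorem 7.11]. A hyperbolic group is hyperbolic relative to any finite almost malnormal family of quasiconvex subgroups.

We also use Stallings' theorem on ends, and the fact that a group quasi-isometric to $\mathbb Z^2$ is virtually $\mathbb Z^2$ [Gro, Pan]. Finally, for subgroups $A,A'$ of a finitely generated group, $N_r(A)\cap N_r(A')$ lies in a neighbourhood of $A\cap A'$. Hence subgroups at finite Hausdorff distance are commensurable [MSW, §2].

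Apart from Stallings' theorem, all these sources are also used in the proof in [MN].

### Vertex groups

Put $Z_v=1$ when $v$ has type $\mathcal H$, and $Q_v=G_v/Z_v$ for both types.

An element $z\in Z_v$ centralizes a subgroup of index at most two in $G_v$. So for each edge $e$ at $v$, the groups $G_{ze}$ and $G_e$ are commensurable, and (3) gives $ze=e$. Together with (4), this shows that
$$Z_v,Z_w\lhd G_e\quad\text{and}\quad Z_v\cap Z_w=1\qquad\text{for every edge } e=vw.$$
In particular $Z_v$ and $Z_w$ commute.

Let $e_i$ represent the $G_v$-orbits of edges at $v$. For both types, $Q_v$ is hyperbolic relative to a family containing the groups $G_{e_i}/Z_v$. For type $\mathcal S$ this follows from (R4), since these groups are two-ended and form an almost malnormal family by (3).

### The tree of spaces

We use the tree of spaces $X$ of [MN, §2.2], with its connecting edges subdivided. It is a connected locally finite graph on which $G$ acts freely and cocompactly. It consists of:

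- disjoint Cayley graphs $X_v$ of the groups $G_v$;
- for each edge $e=vw$, one $G_e$-orbit of paths of length two from $X_v$ to $X_w$.

The midpoints of these paths form the *wall* $X_e$. Their endpoints in $X_v$ form a set $X_e^v$. The wall cuts $X$ into two *half-spaces* $H_{e,v}\supset X_v$ and $H_{e,w}\supset X_w$, whose intersection is $X_e$.

Identify $X_v$ with $G_v$, and choose the representatives $e_i$ so that $1\in X^v_{e_i}$. The sets $X_e^v$ are then the left cosets of the groups $G_{e_i}$.

A *fibre* of $X_v$ is a $Z_v$-orbit. Collapsing the fibres gives a map $a\mapsto\bar a$ onto a Cayley graph $Y_v$ of $Q_v$. The sets $X_e^v$ are the preimages of distinct peripheral cosets $P_e\subset Y_v$.

Let $d$ and $d_v$ be the path metrics of $X$ and $X_v$. On $X_v$ we have $d\le d_v$. By local finiteness and cocompactness, $d_v$ is also bounded by a function of $d$.

Equip the walls equivariantly with word metrics $d_e$ of the groups $G_e$, so that $d\le Cd_e$. For an endpoint $v$ of $e$, define a pseudometric on $X_e$ by
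$$d_{e,v}(x,y)=d_e(Z_vx,Z_vy).$$
The homomorphism $G_e\to G_e/Z_v\times G_e/Z_w$ is injective, and subgroups of virtually abelian groups are undistorted. Hence
$$d_e\le C\,(d_{e,v}+d_{e,w})\qquad(e=vw).\tag{2.1}$$

We record how two walls meet.

**(W)** *For distinct edges $e,e'$ at $v$, the set $N_r(X_e)\cap N_r(X_{e'})$ is either empty or within Hausdorff distance $R(r)$ of a fibre of $X_v$.*

Indeed, this set is $Z_v$-invariant and lies within $r+1$ of $X_v$. By (R1), the points of $X_v$ within $r+1$ of it project to a subset of $Y_v$ whose diameter is bounded in terms of $r$.

Since $Z_v$ has infinite index in $G_e$, it follows that $X_e$ lies in no neighbourhood of $X_{e'}$. Every vertex has at least two edges, so $X_v$ lies in no neighbourhood of an adjacent wall. Therefore *no vertex space lies in a neighbourhood of another*.

## 3. The geometry of walls

The first lemma says that travelling far from a wall, on the side of $v$, is an inefficient way to move in the pseudometric $d_{e,v}$.

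**Lemma 1.** *For every $\varepsilon>0$ there is $r$ with the following property. If a path $\gamma$ in $H_{e,v}$ joins $x,y\in X_e$, and $|\gamma|_r$ of its steps lie in $N_r(X_e)$, then*
$$d_{e,v}(x,y)\le\varepsilon|\gamma|+C|\gamma|_r .$$
*In particular $d_{e,v}(x,y)\le C|\gamma|$.*

*Proof.* The half-space $H_{e,v}$ consists of $X_e$, $X_v$, and the *branches* $H_{e',w'}$ for $e'=vw'\ne e$. Let $\pi:Y_v\to P_e$ be a closest-point projection. Define $p:H_{e,v}\to P_e$ as follows.

- On $X_v$, put $p(a)=\pi(\bar a)$.
- A point of $X_e$ takes the value of its neighbour in $X_v$.
- On the branch at $e'$, let $p$ be a constant chosen from $\pi(P_{e'})$.

By (R1), $p$ moves by at most $C$ along each edge, and $d_{e,v}(x,y)\le C\,d_{Y_v}(p(x),p(y))$.

Fix an integer $\ell\ge1$, and take $r$ large in terms of $\ell$. Consider a subpath of $\gamma$ of length at most $\ell$ that is not contained in $N_r(X_e)$. We claim that the values of $p$ at its ends are within $C$, where $C$ does not depend on $\ell$.

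If the subpath misses $X_v$, it lies in one branch, where $p$ is constant. Otherwise let $a,b$ be its first and last points in $X_v$. The parts before $a$ and after $b$ each stay in one branch. The distance $d_v(a,b)$ is bounded in terms of $\ell$, whereas
$$d_{Y_v}(\bar a,P_e)=d_v(a,X_e^v)\ge r-\ell-1.$$
So the last assertion of (R1) proves the claim.

Cut $\gamma$ into pieces of length $\ell$ and a shorter final piece, which lies in $N_r(X_e)$. Summing over the pieces gives $d_{e,v}(x,y)\le C|\gamma|/\ell+C|\gamma|_r$. Take $\ell\ge C/\varepsilon$. ∎

**Lemma 2.** *Fibres and walls are undistorted. That is, $|k|\le Cd(y,z^ky)$ if $y\in X_v$ and $Z_v=\langle z\rangle\neq1$, and $d_e\le Cd$ on every wall $X_e$.*

*Proof.* Let $v$ have type $\mathcal S$, with $Z_v=\langle z\rangle$ and $X_v=\operatorname{Cay}(G_v,S)$. Write $e_i=vw_i$, $G_i=G_{e_i}$ and $Z_i=Z_{w_i}$. Let $\|\cdot\|$ be word length on $G_v$ with respect to $S\cup\bigcup Z_i$.

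A path in $X$ between points of $X_v$ consists of edges of $X_v$ and excursions into half-spaces $H_{e,w}$ with $e=vw$. Suppose an excursion of length $\ell$ goes from $a$ to $b$. By Lemma 1, $a^{-1}b$ is the product of an element of some $Z_i$ and an element of $S$-length at most $C\ell$. Thus
$$\|x^{-1}y\|\le Cd(x,y)\qquad(x,y\in X_v).\tag{3.1}$$

Next we show that
$$|k|\le C\|z^k\|.\tag{3.2}$$
Enlarge $Z_v$ to $\mathbb R$ by forming $\tilde G=(\mathbb R\rtimes G_v)/\langle(-1,z)\rangle$, where $G_v$ acts on $\mathbb R$ by the sign with which it acts on $Z_v$. Then $G_v\le\tilde G$, $\tilde G/\mathbb R=Q_v$, and $z^k$ is the real number $k$.

Consider only the indices $i$ with $Z_i\ne1$. By (R4), $Q_v$ is hyperbolic relative to the corresponding groups $P_i=G_i/Z_v$. Since $Z_i$ commutes with $z$, it is normal in $\mathbb RG_i$. The quotient $\mathbb RG_i/Z_i$ is an extension with kernel $\mathbb R$ and finite quotient $G_i/Z_vZ_i$. It splits, because the second cohomology of a finite group with coefficients in a real vector space vanishes. The preimage of a complement is a subgroup $\tilde P_i\le\tilde G$ that contains $Z_i$ and maps isomorphically onto $P_i$.

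The map $\mathbb F\to Q_v$ of (R2) therefore lifts to a homomorphism $\mathbb F\to\tilde G$ that fixes $S$ and sends $P_i$ to $\tilde P_i$. It sends $\mathcal R$ to a finite subset of $\mathbb R$. A word of length $n$ for $z^k$ in $S\cup\bigcup Z_i$ defines an element of $\ker(\mathbb F\to Q_v)$ whose image is $k$. This element is a product of at most $Cn$ conjugates of elements of $\mathcal R^{\pm1}$. Conjugation acts on $\mathbb R$ by signs, so $|k|\le Cn$. This proves (3.2).

Together, (3.1) and (3.2) prove the assertion about fibres. Applied to the neighbour in $X_v$ of a point $x\in X_e$, where $e=vw$, they also give
$$|k|\le Cd(x,z^kux)+C\qquad(u\in Z_w).\tag{3.3}$$

Now let $e=vw$ be any edge, and let $x\ne y$ be points of $X_e$.

*Suppose both ends have type $\mathcal S$.* Write $Z_v=\langle z_v\rangle$ and $Z_w=\langle z_w\rangle$. By (4), $y$ is within $d_e$-distance $C$ of some $z_v^kz_w^lx$. Applying (3.3) at both ends gives $|k|+|l|\le Cd(x,y)$, as required.

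*Suppose $w$ has type $\mathcal H$.* Then $d_{e,w}=d_e\ge d_{e,v}$. Cut a geodesic from $x$ to $y$ at its visits to $X_e$, and apply Lemma 1 to each piece. This gives $d_{e,v}(x,y)\le Cd(x,y)$. So some $x'\in Z_vx$ satisfies $d_e(x',y)\le Cd(x,y)$. Since fibres are undistorted, $d_e(x,x')\le Cd(x,x')\le Cd(x,y)$. ∎

Call a set *uniformly one-sided* for a wall if it lies in a uniform neighbourhood of one of the two half-spaces of that wall.

## 4. Vertex spaces of type $\mathcal S$ do not cross walls

**Proposition 3.** *Let $f:X\to X'$ be a $K$-quasi-isometric embedding, and let $v$ have type $\mathcal S$. Then $f(X_v)$ is uniformly one-sided for every wall $W$ of $X'$.*

If this fails, we find an $n^2\times O(n)$ rectangle whose long sides are images of fibre segments, lying far from $W$ on opposite sides. By Lemma 1, each long side makes little progress in one of the two pseudometrics on $W$. By (2.1), the rectangle is then too short.

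*Proof.* Write $H^\pm$ for the half-spaces of $W$ and $d_\pm$ for the corresponding pseudometrics on $W$. Identify $X_v$ with $G_v$, and let $Z_v=\langle z\rangle$. Since $Q_v$ is non-elementary hyperbolic, there are $a,b\in G_v$ that freely generate a free semigroup. Choose a uniform $L$ such that $d(f(x),f(xs))\le L$ for all $x\in G_v$ and $s\in\{a,b,z^{\pm1}\}$.

**Counting.** Let $\omega_n$ be the product of the first $n$ terms of a sequence of independent fair choices from $\{a,b\}$. For any $x\in G_v$, the $2^n$ possible points $x\omega_n$ are distinct, and $f$ maps them into a ball of radius $Ln$. By Lemma 2, this ball contains $O(n^2)$ points of $N_r(W)$, for each fixed $r$. Point preimages under $f$ have uniformly bounded size. Hence
$$\Pr\big[f(x\omega_n)\in N_r(W)\big]\le c_r\,n^22^{-n}\qquad(x\in G_v,\ n\ge1),\tag{4.1}$$
where $c_r$ is uniform for each $r$.

Choose $m$ with $\sum_{n>m}c_Ln^22^{-n}<\frac12$, and put $D=(m+1)L$. Suppose for a contradiction that there are $x^\pm\in G_v$ with $f(x^\pm)\in H^\pm\smallsetminus N_D(W)$.

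**The rectangle.** Fix $\varepsilon>0$, and let $r$ be given by Lemma 1 for $X'$.

By (4.1) and the choice of $D$, with probability greater than $\frac12$ the sequence $f(x^+\omega_n)$ never enters $N_L(W)$. In that case it stays in $H^+$.

Now apply (4.1) to the starting points $z^jx^+$. The probability that $f(z^jx^+\omega_n)\in N_{r+L}(W)$ for some $0\le j\le n^2$ is at most $(n^2+1)c_{r+L}n^22^{-n}$. This is less than $\frac12$ for large $n$.

So for every large $n$ there is a value $y^+$ of $x^+\omega_n$ such that $f(y^+)\in H^+$ and all the points
$$f(y^+),\ f(zy^+),\ \dots,\ f(z^{n^2}y^+)$$
avoid $N_{r+L}(W)$. Consecutive points are within $L$, because $Z_v$ is normal. Joining them by geodesics gives a path $\sigma^+$ in $H^+\smallsetminus N_r(W)$ of length at most $Ln^2$. In the same way, $x^-$ gives a point $y^-$ and a path $\sigma^-$ in $H^-\smallsetminus N_r(W)$.

**The contradiction.** Below, the constants in $O(n)$ may depend on everything except $n$. We have
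$$d(z^jy^+,z^jy^-)=d(y^+,y^-)=O(n).$$
So the initial points of $\sigma^+$ and $\sigma^-$ are $O(n)$ apart, and so are their terminal points. Since $W$ separates the two paths, all four points are within $O(n)$ of $W$.

Extend $\sigma^\pm$ at both ends by shortest paths to $W$, obtaining a path in $H^\pm$ from $p^\pm\in W$ to $q^\pm\in W$. Only the extensions meet $N_r(W)$, so Lemma 1 gives
$$d_+(p^+,q^+)\le\varepsilon Ln^2+O(n),\qquad d_-(p^-,q^-)\le\varepsilon Ln^2+O(n).$$
By Lemma 2, $d_-(p^+,p^-)$ and $d_-(q^+,q^-)$ are $O(n)$. Thus (2.1) yields
$$d(p^+,q^+)\le C\varepsilon Ln^2+O(n).$$
On the other hand, fibres are undistorted, so
$$d(p^+,q^+)\ge d\big(f(y^+),f(z^{n^2}y^+)\big)-O(n)\ge \frac{n^2}{CK}-O(n).$$
These bounds are incompatible if $\varepsilon$ is small and $n$ is then large. ∎

## 5. Vertex spaces of type $\mathcal H$ do not cross walls

We show that the preimage of a wall meets a type $\mathcal H$ vertex space only near one peripheral coset, and that peripheral cosets do not separate that vertex space.

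**Lemma 4.** *Suppose that $e$ has an endpoint $v$ of type $\mathcal H$. Then the image of every $K$-quasi-isometric embedding $\phi:\mathbb R^2\to X$ is uniformly one-sided for $X_e$.*

*Proof.* Let $H^+=H_{e,v}$, and let $H^-$ be the other half-space. Here $d_{e,v}=d_e$. So Lemma 1 gives $r$ such that
$$d(x,y)\le |\gamma|/(8K^2)+C|\gamma|_r\tag{5.1}$$
for every path $\gamma$ in $H^+$ joining $x,y\in X_e$. Put $U=\phi^{-1}(N_{r+2K}(H^-))$.

A *hook* is a planar path made of two segments that meet at an angle of at least $\pi/3$. Points at arclength distance $n$ on a hook are at least $n/2$ apart. We claim that every hook with both ends in $U$ lies in $N_M(U)$, for a uniform $M$.

Mark points at unit spacing along the hook. Let $a_0,\dots,a_n$ be a maximal run of marked points outside $U$. Their images, joined by geodesics, form a path of length at most $2Kn$ in $H^+\smallsetminus N_r(X_e)$. Its ends are within $r+4K$ of $X_e$. Extend it to $X_e$ and apply (5.1). This gives $n/(2K)\le n/(4K)+O(1)$ with a uniform error, which proves the claim.

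Now suppose that $N_M(U)$ contains the disc of radius $\rho$ about a point $o$, and let $\rho\le|c-o|\le\rho+1$. Choose $a,b\in U$ within $M+1$ of the two ends of the diameter perpendicular to $oc$. The angle $acb$ tends to $\pi/2$ as $\rho\to\infty$. So if $\rho\ge\rho_0(M)$, then $acb$ is a hook, and $c\in N_M(U)$. By induction, if $U$ contains a disc of radius $\rho_0$, then $N_M(U)=\mathbb R^2$.

If some $\phi(o)$ is farther than $K\rho_0+K$ from $H^+$, then $U$ does contain such a disc. The image of $\phi$ then lies in a uniform neighbourhood of $H^-$. ∎

**Lemma 5.** *Let $\Lambda$ be hyperbolic relative to a nonempty finite family $\mathbb P$ of proper virtually $\mathbb Z^2$ subgroups. The following are equivalent.*

*(a) $\Lambda$ does not split relative to $\mathbb P$ over a finite group or over a subgroup of a member of $\mathbb P$.*

*(b) For every $P\in\mathbb P$ and every $r$ there is $R$ such that, in the Cayley graph, $\Lambda\smallsetminus N_R(P)$ lies in one component of $\Lambda\smallsetminus N_r(P)$.*

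Property (b) is preserved by quasi-isometries that match the peripheral cosets up to finite Hausdorff distance. In particular, it does not depend on the generating set.

*Proof.* **(b)⇒(a).** Suppose there is such a splitting. Choose an edge $e$ of its tree and $P\in\mathbb P$ so that the stabilizer $\Lambda_e$ is finite or contained in $P$. Let $o$ be a vertex fixed by $P$. Colour $h\in\Lambda$ by the side of $e$ that contains $ho$.

If $h$ and $hs$ have different colours for a generator $s$, then $h^{-1}e\subset[o,so]$. Such elements $h$ lie in finitely many right cosets of $\Lambda_e$, hence in some $N_r(P)$. Each side of $e$ contains infinitely many points of $\Lambda o$, so each colour class contains a coset $hP\ne P$. By (R1), such a coset lies in no neighbourhood of $P$. Thus (b) fails.

**(a)⇒(b).** The members of $\mathbb P$ are one-ended, so every splitting over a finite group is relative to $\mathbb P$. By Stallings' theorem, $\Lambda$ is one-ended. Fix $P$ and $r$, use a generating set that includes generators of $P$, and put $\Omega=\Lambda/P$.

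For distinct $\alpha,\beta\in\Omega$, the graph $N_{r+1}(\beta)$ is connected and one-ended, and it meets $N_r(\alpha)$ in a finite set. So all but finitely many of its points lie in one component of $\Lambda\smallsetminus N_r(\alpha)$. Call this component $\alpha[\beta]$.

The finite set $\beta\smallsetminus\alpha[\beta]$ is empty unless $\beta$ meets $N_r(\alpha)$. The cosets that meet $N_r(\alpha)$ form finitely many orbits under the stabilizer of $\alpha$. Hence there is $R\ge r$ such that
$$h\in\alpha[hP]\quad\text{whenever } d(h,\alpha)>R.\tag{5.2}$$
For $\beta,\gamma\neq\alpha$, say that $\alpha$ *separates* $\beta$ from $\gamma$ if $\alpha[\beta]\ne\alpha[\gamma]$. By (5.2), it suffices to show that no coset separates two others. We use two observations.

*(i) Two cosets $gP,hP$ have only finitely many separators.* By (5.2), each separator comes within $R$ of a fixed path from $g$ to $h$.

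*(ii) If $\alpha$ separates $\beta$ from $\gamma$, then $\beta$ does not separate $\alpha$ from $\gamma$.* The set $\alpha[\gamma]\cap\beta[\gamma]$ contains almost all of $\gamma$ and misses $\alpha$, so it is infinite with infinite complement. An edge leaving it starts in $N_{r+1}(\alpha)\cap\beta[\gamma]$ or in $N_{r+1}(\beta)\cap\alpha[\gamma]$. If both separations held, these two sets would be finite, contradicting one-endedness.

Form a graph $\Delta$ on $\Omega$ by joining two cosets when they have no separator. We show that $\Delta$ is connected.

Suppose that $\alpha$ separates $\beta$ from $\gamma$, and that $\delta$ separates $\alpha$ from $\beta$. By (ii), $\alpha[\delta]=\alpha[\beta]\ne\alpha[\gamma]$. So $\delta\ne\gamma$, and (ii) again gives $\delta[\gamma]=\delta[\alpha]\ne\delta[\beta]$. Thus $\delta$ also separates $\beta$ from $\gamma$. Hence the pair $\alpha,\beta$, and likewise the pair $\alpha,\gamma$, has fewer separators than $\beta,\gamma$. Connectedness follows by (i) and induction.

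The *blocks* of $\Delta$ are its maximal connected subgraphs without a cut vertex. Since $\Delta$ is connected, the bipartite incidence graph of its vertices and blocks is a tree. The group $\Lambda$ acts on this tree, with edge stabilizers contained in conjugates of $P$. The group $P$ fixes a vertex. So does every other member of $\mathbb P$, since it is one-ended and acts with finite edge stabilizers.

By (a), $\Lambda$ fixes a vertex of this tree. Since $\Lambda$ is transitive on $\Omega$ and $|\Omega|>1$, that vertex is a block containing all of $\Omega$. So $\Delta\smallsetminus\{\alpha\}$ is connected for every $\alpha$. The function $\beta\mapsto\alpha[\beta]$ is constant along its edges, so $\alpha$ separates nothing. ∎

**Proposition 6.** *Let $f:X\to X'$ be a $K$-quasi-isometry, and let $v$ have type $\mathcal H$. Then $f(X_v)$ is uniformly one-sided for every wall $W$ of $X'$.*

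*Proof.* Put $A=X_v\cap f^{-1}(N_{2K}(W))$. By Lemma 2, applying a quasi-inverse of $f$ to $W$ gives a uniform quasi-isometric embedding $\phi:\mathbb R^2\to X$. The set $A$ lies in a uniform neighbourhood of its image $F$.

We claim that $A\subset N_r(P)$ in the metric $d_v$, for some peripheral coset $P\subset X_v$ and a uniform $r$. Apply Lemma 4 to each edge $e=vw$ at $v$.

- If for some $e$ it places $F$ near $H_{e,w}$, take $P=X_e^v$.
- Otherwise $F$ lies uniformly near every $H_{e,v}$, hence uniformly near $X_v$. Move $\phi$ a bounded distance into $X_v$. It is then a uniform quasi-isometric embedding for $d_v$, since $d\le d_v$ and $d$-bounded steps are $d_v$-bounded. Now (R3) provides $P$.

Adjacent points of $X_v\smallsetminus A$ have images that are at most $2K$ apart and lie outside $N_{2K}(W)$. These images therefore lie in the same half-space. By Lemma 5, $f$ maps $X_v\smallsetminus N_R(P)$ into one half-space, for a uniform $R$.

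Finally, every point of $X_v$ is uniformly close to $X_v\smallsetminus N_R(P)$. Indeed, this set is nonempty and invariant under the stabilizer of $P$, which acts cocompactly on $N_R(P)$. ∎

## 6. Proof of Theorem B

**Vertices.** Fix a vertex $v$ of $T$. By Propositions 3 and 6, there is a uniform $D$ such that every edge of $T'$ can be oriented towards a half-space whose $D$-neighbourhood contains $f(X_v)$.

There is no infinite directed path, because the half-spaces along a ray eventually miss any given ball. So at some vertex $v'$ all edges point inwards. Then $f(X_v)\subset N_{D+1}(X'_{v'})$.

In the same way, a quasi-inverse of $f$ maps $X'_{v'}$ uniformly near some $X_{v''}$. No vertex space lies in a neighbourhood of another, so $v''=v$. Hence $d_{\rm Haus}(f(X_v),X'_{v'})$ is uniformly bounded, and this property determines $v'$. By symmetry, $f_*:v\mapsto v'$ is a bijection.

**Edges.** Let $e=vw$. The set $f(X_e)$ lies uniformly near both $X'_{v'}$ and $X'_{w'}$, hence uniformly near every wall between them.

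If $v'$ and $w'$ were not adjacent, (W) would place $f(X_e)$ near a fibre. This is impossible, since by Lemma 2 a wall has quadratic growth and a fibre has at most linear growth. So $v'w'$ is an edge, and $f(X_e)$ lies uniformly near its wall. The same argument for the quasi-inverse shows that $f_*$ is a tree isomorphism and gives the Hausdorff bound for walls.

**Types.** A vertex has type $\mathcal S$ exactly when the nonempty sets in (W) are unbounded. So $f_*$ preserves types. ∎

## 7. Proof of Theorem A

Let $\Gamma$ be finitely generated, and let $\psi:\Gamma\to X$ be a quasi-isometry.

**The action.** This step is standard; compare [KL, MSW]. Conjugating left translations by $\psi$ gives uniform quasi-isometries of $X$. By Theorem B, including its uniqueness statement, they define an action of $\Gamma$ on $T$. Replace $\Gamma$ by the subgroup of index at most two that preserves the bipartition of $T$. There are then no inversions.

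For a vertex or edge $x$, let $A_x\subset\Gamma$ be the image of $X_x$ under a quasi-inverse of $\psi$. There is $B$ such that $d_{\rm Haus}(gA_x,A_{gx})\le B$ for all $g$ and $x$. The set $\Phi$ of those $x$ for which $A_x$ meets $N_B(1)$ is finite.

If $g\in A_x$, then $g^{-1}x\in\Phi$. So $\Gamma\backslash T$ is finite, and $A_x$ is covered by finitely many right cosets of the stabilizer $\Gamma_x$. Also $\Gamma_xg\subset N_B(A_x)$ for $g\in A_x$. Therefore
$$\sup_{g\in\Gamma}\ d_{\rm Haus}\big(\psi(g\Gamma_x),X_{gx}\big)<\infty\qquad\text{for each }x.\tag{7.1}$$

In particular $\Gamma_x$ is coarsely connected, hence finitely generated. The map $\psi$ induces a coarse equivalence $\Gamma_x\to G_x$, which is a quasi-isometry because word metrics are geodesic.

Thus each $\Gamma_e$ is virtually $\mathbb Z^2$, which is condition (1). Distinct walls at a vertex are at infinite Hausdorff distance, so (7.1) also gives condition (3).

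**Vertices of type $\mathcal S$.** Choose distinct edges $e,e'$ at such a vertex $v$, and put $J=\Gamma_e\cap\Gamma_{e'}$. Recall that $N_s(\Gamma_e)\cap N_s(\Gamma_{e'})$ lies in a neighbourhood of $J$ for every $s$. So by (7.1), for a fixed large $r$ and all $g\in\Gamma_v$, the set $\psi(gJ)$ is at bounded Hausdorff distance from $N_r(X_{ge})\cap N_r(X_{ge'})$. By (W),
$$\psi(gJ)\text{ is at Hausdorff distance } O(1) \text{ from a fibre of }X_v,\text{ independently of } g\in\Gamma_v.\tag{7.2}$$
Hence $J$ is two-ended. Any two fibres of $X_v$ are at finite Hausdorff distance, so $\Gamma_v$ commensurates $J$.

Let $t\in J$ have infinite order. By Lemma 2 it is undistorted in $\Gamma$, so its stable length $\lim|t^k|/k$ is positive. For each $g\in\Gamma_v$ we have $gt^mg^{-1}=t^n$ for some nonzero $m,n$. Comparing stable lengths gives $|m|=|n|$. Take a common multiple $N$ of the exponents $m$ for a finite generating set of $\Gamma_v$. Then $Z'_v=\langle t^N\rangle$ is normal in $\Gamma_v$.

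Since $Z'_v$ has finite index in $J$, statement (7.2) also holds for its cosets. Distance in a quotient group equals Hausdorff distance between cosets. So the quasi-isometry $\Gamma_v\to G_v$ descends to a quasi-isometry $\Gamma_v/Z'_v\to Q_v$. Thus $\Gamma_v/Z_v'$ is non-elementary hyperbolic, and $\Gamma_v$ has type $\mathcal S$. Choose $Z'_v$ in this way for one vertex in each orbit, and extend by conjugation.

**Condition (4).** Let both ends of $e=vw$ have type $\mathcal S$. As in Section 2, condition (3) gives $Z'_v,Z'_w\lhd\Gamma_e$. Since $Z_v\cap Z_w=1$, fibres of $X_v$ and of $X_w$ are at infinite Hausdorff distance. By (7.2), $Z'_v\cap Z'_w=1$. So these groups generate a copy of $\mathbb Z^2$, which has finite index in $\Gamma_e$.

**Vertices of type $\mathcal H$.** By (R3), $\Gamma_v$ is hyperbolic relative to a finite family $\mathbb P'$ of virtually $\mathbb Z^2$ subgroups. They are proper, because $G_v$ is not virtually $\mathbb Z^2$.

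Apply the first assertion of (R3) to the quasi-isometry $\Gamma_v\to G_v$ and to its quasi-inverse. No peripheral coset lies in a neighbourhood of another, so the peripheral cosets of the two groups correspond up to finite Hausdorff distance. Hence property (b) of Lemma 5 passes from $G_v$ to $\Gamma_v$, and with it the non-splitting property (a).

By the same correspondence and (7.1), each incident edge group $\Gamma_e$ is commensurable with a conjugate $P'$ of a member of $\mathbb P'$. Both groups equal their own commensurators in $\Gamma_v$: the first by (3), and the second by almost malnormality. So $\Gamma_e=P'$, and $\Gamma_v$ has type $\mathcal H$.

Conditions (1)–(4) hold, so $\Gamma$ is extended admissible. ∎

## 8. A remark on the definition

This section is not used above. It explains the two conventions in the definition of type $\mathcal H$.

**Proper peripheral subgroups.** This is used in [MN, §2.5], where no vertex space is at finite Hausdorff distance from an edge space. Without it, the trivial splitting $(F_2\times\mathbb Z)*_{\mathbb Z^2}\mathbb Z^2$ would be allowed, and automorphisms of $F_2$ would violate Theorem B.

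**Splittings over finite groups.** The printed definition in [MN] mentions only splittings over subgroups of peripheral subgroups. The proof in [MN, §4.4] uses the absence of splittings over all finite groups. The two readings agree for torsion-free groups, but with torsion Theorem A fails under the weaker one.

To see this, let $A$ be the group of a finite-volume hyperbolic 3-orbifold with one cusp group $P\cong\mathbb Z^2$ and an element of order $n\ge2$. The group $A^*=A*_{\mathbb Z/n}\mathbb Z/2n$ is hyperbolic relative to $P$. It has no splitting relative to $P$ over a subgroup of $P$: both factors would be elliptic, and $\mathbb Z/n$ could fix only one vertex.

So $A^**_PA$ satisfies the weaker definition. By [PW] it is quasi-isometric to $(A*_PA)*\mathbb Z$, all of whose finite-index subgroups are nontrivial free products. But a group satisfying the weaker definition is freely indecomposable, since its vertex groups are elliptic in any free splitting and its edge groups are infinite.
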